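\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\projdim}{proj\,dim}
\newcommand{\mm}{\mathfrak m}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Betti numbers of polymatroidal ideals and Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a monomial ideal is polymatroidal if and only if the normalized generating polynomial of its multigraded Betti numbers is Lorentzian. Hence the Betti numbers of a polymatroidal ideal are log-concave, in the homological degree as well as in the multidegree. This strengthens the theorem that its homological shift ideals are polymatroidal, and it applies to the $K$-classes of multiplicity-free varieties. We also prove that the sequence which counts the generators by the size of their linear quotients is log-concave. Equivalently, K\'alm\'an's interior and exterior polynomials are log-concave for every discrete polymatroid. In particular, the edge ring of every bipartite graph has a log-concave $h$-vector.
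\end{abstract}

\maketitle

\section*{Introduction}

Polymatroidal ideals are defined by an exchange property, but they owe their place in commutative algebra to their free resolutions. Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, and let $G(I)$ be the minimal monomial generating set of a monomial ideal $I\subset S$. An ideal $I$ generated in one degree is \emph{polymatroidal} if the set $\B=\{b\colon x^b\in G(I)\}$ has the following \emph{exchange property}: whenever $b,c\in\B$ and $b_j>c_j$, there is an index $k$ with $b_k<c_k$ and $b-e_j+e_k\in\B$. In other words, $\B$ is the set of bases of a discrete polymatroid \cite[Chapter 12]{HH}. These ideals have linear quotients \cite[Lemma 1.3]{HT}, and their products \cite[Theorem 5.3]{CH} and monomial localizations \cite[Corollary 3.2]{HRV} are again polymatroidal.

Bandari and Herzog \cite{BaH} asked to what extent the exchange property can be recognized from resolutions. They proved that $I$ is polymatroidal exactly when $I:u$ has a linear resolution for every monomial $u$, and they conjectured that it is enough to test the monomial localizations. Such criteria involve only the total degrees of the syzygies. Their multidegrees are recorded by the homological shift ideals $\HS_i(I)=(x^u\colon \beta_{i,u}(I)\neq0)$. Bandari, Bayati and Herzog conjectured that these are polymatroidal when $I$ is, see \cite{HMRZ}. This was shown by Bayati \cite{Bay} for squarefree ideals, by Ficarra \cite{F} for $i=1$, and in general by Cid-Ruiz, Matherne and Shapiro \cite{CMS}.

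These results tell us where the Betti numbers are nonzero. The purpose of this paper is to show that the exchange property also governs their size. We attach to a monomial ideal its \emph{Betti polynomial}
\[
B_I=\sum_{i,u}\beta_{i,u}(I)\,x^uz^{n-1-i}.
\]
In Theorem~\ref{main} we prove that $I$ is polymatroidal if and only if $B_I$ becomes a Lorentzian polynomial, in the sense of Br\"and\'en and Huh \cite{BrH}, when each monomial is divided by the factorials of its exponents. The support of a Lorentzian polynomial has the exchange property, so this gives a new proof of the conjecture of Bandari, Bayati and Herzog. Beyond that, it gives the inequalities
\[
\beta_{i,u}^2\geq\beta_{i,u+e_j-e_k}\,\beta_{i,u-e_j+e_k},\qquad
\beta_{i,u}^2\geq\beta_{i-1,u-e_j}\,\beta_{i+1,u+e_j},\qquad
\beta_i^2\geq\beta_{i-1}\beta_{i+1}
\]
for all polymatroidal ideals (Corollary~\ref{inequalities}).

The same numbers occur in the $K$-classes of multiplicity-free subvarieties of products of projective spaces, which were studied in \cite{CCMM}. We obtain the Lorentzian property for all these classes (Corollary~\ref{multfree}). The closest earlier statement known to us is due to Eur and Larson \cite{EL2}. They consider the same coefficients with the exponents reversed, and prove the Lorentzian property in the case of matroids. Reversal does not preserve Lorentzian polynomials in general, and we do not decide the reversed statement for polymatroids.

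In Section~\ref{quotients} we turn to linear quotients. Let $h_s(I)$ be the number of generators of $I$ whose colon ideal is generated by exactly $s$ variables. We show in Corollary~\ref{hvector} that this sequence is log-concave for every polymatroidal ideal. It is a specialization of a Lorentzian polynomial in three variables (Theorem~\ref{hilbert}). For squarefree ideals it is the $h$-vector of a matroid complex, and log-concavity was proved by Huh \cite{Hu} for matroids representable in characteristic zero and by Ardila, Denham and Huh \cite{ADH} for all matroids. For arbitrary polymatroids the numbers $h_s(I)$ are the coefficients of the exterior polynomial of K\'alm\'an \cite{K}. To our knowledge, even the unimodality of his interior and exterior polynomials has not been proved before. We deduce that both are log-concave (Corollary~\ref{kalman}), and that so is the $h$-vector of the edge ring of any bipartite graph (Corollary~\ref{edge}).

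All the Hodge theory that we use is quoted. It comes from \cite{AHK} and \cite{ADH}, in the form given to it by Berget, Eur, Spink and Tseng \cite{BEST}, and it is recalled in Section~\ref{tools}. Our contribution is to identify the Betti numbers and the numbers $h_s(I)$ with intersection numbers on one matroid attached to $I$. Replacing a polymatroid by a matroid on a larger ground set is a classical device; see \cite{EL1} for its use in intersection theory. No representability is assumed anywhere.

\section{Lorentzian polynomials and intersection numbers of matroids}\label{tools}

We write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For $a\in\NN^n$ we set $|a|=\sum_ja_j$ and $a!=\prod_ja_j!$. The indicator vector of a set $F$ is denoted by $\one_F$. A sequence of nonnegative numbers $c_0,c_1,\ldots$ will be called \emph{log-concave} if $c_s^2\geq c_{s-1}c_{s+1}$ for all $s\geq1$ and no zero stands between two nonzero terms. Such a sequence is unimodal.

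\begin{Definition}\label{DL}
A polynomial $f=\sum_ac_ax^a$ with nonnegative coefficients is \emph{denormalized Lorentzian} if it is homogeneous, say of degree $D$, and
\begin{enumerate}
\item[(i)] the set $\{a\colon c_a\neq0\}$ has the exchange property;
\item[(ii)] for each $a$ with $|a|=D-2$, the symmetric matrix $(c_{a+e_j+e_k})_{j,k}$ has at most one positive eigenvalue.
\end{enumerate}
\end{Definition}

By \cite[Theorem 2.25]{BrH} this means that $\sum_ac_ax^a/a!$ is Lorentzian. The zero polynomial is allowed. In two variables the definition says that the coefficients form a log-concave sequence.

\begin{Lemma}\label{operations}
Let $f=\sum_ac_ax^a$ be denormalized Lorentzian.
\begin{enumerate}
\item[(a)] The coefficient of $x_j^m$ in $f$, as a polynomial in the other variables, is denormalized Lorentzian.
\item[(b)] $c_a^2\geq c_{a+e_j-e_k}\,c_{a-e_j+e_k}$ for all $a$, $j$ and $k$.
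\item[(c)] The polynomial obtained from $f$ by setting two variables equal is denormalized Lorentzian.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a) and (b) follow from the definition by passing to principal submatrices. Part (c) is \cite[Lemma 4.8]{BLP}.
\end{proof}

We next recall the Chow ring of the permutohedral variety, in its description by piecewise polynomials \cite{Bri2}. Let $E$ be a set with $N$ elements. Each ordering $\sigma=(\sigma_1,\ldots,\sigma_N)$ of $E$ defines the cone
\[
C_\sigma=\{t\in\RR^E\colon t_{\sigma_1}\geq\cdots\geq t_{\sigma_N}\}.
\]
A \emph{piecewise polynomial} is a continuous function $f$ on $\RR^E$ which agrees with a polynomial $f_\sigma$ on each $C_\sigma$. Let $A(E)$ be the ring of piecewise polynomials modulo the ideal generated by the coordinate functions $t_e$. If $f$ is homogeneous of degree $m$, then
\begin{equation}\label{integral}
\int_Ef=\sum_\sigma\frac{f_\sigma}{(t_{\sigma_1}-t_{\sigma_2})\cdots(t_{\sigma_{N-1}}-t_{\sigma_N})}
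\end{equation}
is a homogeneous polynomial of degree $m-N+1$. Thus it vanishes for $m<N-1$. For $m=N-1$ it is a number which depends only on the class of $f$ in $A(E)$. We denote this number by $\deg_Ef$.

For a nonempty proper subset $F\subset E$ let $D_F=\max\{0,\ \min_{e\in F}t_e-\max_{e\notin F}t_e\}$. Then $D_FD_G=0$ if $F$ and $G$ are incomparable. Every piecewise linear $\varphi$ with $\varphi(\one_E)=0$ equals $\sum_F\varphi(\one_F)D_F$. For a nonempty subset $L\subseteq E$ we shall use the two convex functions
\[
\alpha_L=-\min_{e\in L}t_e\qquad\text{and}\qquad\gamma_L=\max_{e\in L}t_e .
\]
Expanding $\gamma_L-t_e$, we see that for every $e\in L$ the relation
\begin{equation}\label{gamma}
\gamma_L=\sum_{F\cap L\neq\emptyset,\ e\notin F}D_F
\end{equation}
holds in $A(E)$.

Let $M$ be a matroid of rank $r$ on $E$. Let $B_\sigma$ be the basis which the greedy algorithm finds by scanning $E$ in the order $\sigma$. Then
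\[
c(M)_\sigma=\prod_{e\notin B_\sigma}(1-t_e)
\]
defines a piecewise polynomial $c(M)$. Its homogeneous components $c_k(M)$ are the Chern classes of the tautological quotient class of $M$, introduced in \cite{BEST}. We set $\Delta_M=c_{N-r}(M)$. If $e$ is a loop of $M$, then $t_e$ divides $\Delta_M$, so that $\Delta_M=0$ in $A(E)$.

The following theorem collects the facts that we quote. Part (a) is a special case of \cite[Theorem 9.13]{BEST}. Part (b) is \cite[Theorem 7.6]{BEST}, and says that $\Delta_M$ is the Bergman class of $M$. Part (c) is due to Backman, Eur and Simpson \cite[Theorem 3.2.3]{BES}.

\begin{Theorem}\label{quoted}
Let $M$ be a loopless matroid of rank $r$ on $E$.
\begin{enumerate}
\item[(a)] Let $\varphi_1,\ldots,\varphi_s$ be convex functions on $\RR^E$ which are linear with integer coefficients on each $C_\sigma$. Then
\[
\sum_{k+|a|=N-1}\deg_E\bigl(c_k(M)\varphi_1^{a_1}\cdots\varphi_s^{a_s}\bigr)\,y^kz_1^{a_1}\cdots z_s^{a_s}
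\]
is denormalized Lorentzian.
\item[(b)] For a chain $\emptyset\subsetneq F_1\subsetneq\cdots\subsetneq F_{r-1}\subsetneq E$, the number $\deg_E(\Delta_MD_{F_1}\cdots D_{F_{r-1}})$ is $1$ if all $F_i$ are flats of $M$, and is $0$ otherwise.
\item[(c)] Let $r\geq2$ and $\emptyset\neq L\subseteq E$. Let $T_L(M)$ be the principal truncation, that is, the matroid whose bases are the sets $B\setminus\{e\}$ with $B$ a basis of $M$ and $e\in B\cap L$. Then $\alpha_L\Delta_M=\Delta_{T_L(M)}$ in $A(E)$.
\end{enumerate}
\end{Theorem}

In (c), both sides are zero if $L$ has rank one, since $T_L(M)$ then has loops.

We need two more computations. For $L=E$ the first one goes back to Huh and Katz \cite{HK}, and we follow the argument of \cite[Lemma 9.4]{AHK}.

\begin{Lemma}\label{moebius}
Let $M$ be a loopless matroid of rank $r$ on $E$, and let $\emptyset\neq L\subseteq E$. Then
\[
\deg_E\bigl(\Delta_M\gamma_L^{r-1}\bigr)=(-1)^r\sum_{\tau\subseteq L,\ \rk\tau=r}(-1)^{|\tau|}.
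\]
\end{Lemma}

\begin{proof}
Fix a total order on $L$. We claim that for $k\geq1$ the class $\gamma_L^k$ is the sum of the products $D_{F_1}\cdots D_{F_k}$ over all chains $F_1\subsetneq\cdots\subsetneq F_k$ with $F_1\cap L\neq\emptyset$ and
\[
\min(F_1\cap L)>\cdots>\min(F_k\cap L)>\min L.
\]
For $k=1$ this is \eqref{gamma} with $e=\min L$. To multiply one such product by $\gamma_L$, use \eqref{gamma} with $e=\min(F_1\cap L)$. A set $F$ which is comparable with $F_1$ and does not contain $e$ is properly contained in $F_1$. If it meets $L$, then $\min(F\cap L)>e$. This proves the claim by induction.

By Theorem~\ref{quoted}(b), the left side of the formula counts those chains with $k=r-1$ which consist of flats. For such a chain, $\emptyset,F_1\cap L,\ldots,F_{r-1}\cap L,L$ are $r+1$ distinct flats of $M|L$. Hence both sides vanish unless $\rk L=r$.

If $\rk L=r$, then $F_i$ is the closure of $F_i\cap L$, and our chains correspond bijectively to the descending complete flags of flats of $M|L$. Their number is $(-1)^r\chi(0)$, where $\chi(q)=\sum_{\tau\subseteq L}(-1)^{|\tau|}q^{r-\rk\tau}$ is the characteristic polynomial of $M|L$; see \cite[Proposition 9.5]{AHK}.
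\end{proof}

\begin{Lemma}\label{merge}
Let $e,e'\in E$ be distinct, and let $f$ be a homogeneous piecewise polynomial of degree $N-2$. Let $\bar f$ be the piecewise polynomial on $\RR^{E\setminus\{e'\}}$ obtained by setting $t_{e'}=t_e$. Then
\[
\deg_E\bigl(f\,\gamma_{\{e,e'\}}\bigr)=\deg_{E\setminus\{e'\}}\bar f .
\]
\end{Lemma}

\begin{proof}
In $A(E)$ we may replace $\gamma_{\{e,e'\}}$ by $\max\{t_e-t_{e'},0\}$. By \eqref{integral}, the left side is then
\[
\sum_{\sigma\colon e\text{ precedes }e'}\frac{(t_e-t_{e'})f_\sigma}{(t_{\sigma_1}-t_{\sigma_2})\cdots(t_{\sigma_{N-1}}-t_{\sigma_N})}.
\]
This sum is constant, so we may compute it by letting $t_{e'}$ tend to $t_e$. The terms in which $e$ and $e'$ are not adjacent tend to zero. In the other terms the factor $t_e-t_{e'}$ cancels, and their limits are exactly the terms of \eqref{integral} for $\bar f$.
\end{proof}

\section{A characterization of polymatroidal ideals by their Betti numbers}\label{betti}

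Throughout, monomial ideals are assumed to be nonzero. Let $I\subset S$ be polymatroidal and generated in degree $d$. We set
\[
r=d+n\qquad\text{and}\qquad\B=\{b\in\NN^n\colon x^b\in G(x_1\cdots x_nI)\}.
\]
Let $E$ be the disjoint union of sets $E_1,\ldots,E_n$ with $r+1$ elements each. The \emph{type} of a subset $F\subseteq E$ is the vector $(|F\cap E_1|,\ldots,|F\cap E_n|)$.

The subsets of $E$ whose type lies in $\B$ are the bases of a matroid of rank $r$. Indeed, let $B,B'$ be two such subsets and let $e\in (B\setminus B')\cap E_j$. If $B'\setminus B$ meets $E_j$, we exchange $e$ within $E_j$. Otherwise $|B\cap E_j|>|B'\cap E_j|$, and the exchange property of $\B$ applies. We denote this matroid by $M$.

All entries of the vectors in $\B$ are positive, so $M$ is loopless. Every permutation of a block $E_j$ is an automorphism of $M$. We choose one element $\ell_j$ in each $E_j$ and set $L=\{\ell_1,\ldots,\ell_n\}$.

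Since $I$ has a linear resolution, $\beta_{i,v}(I)=0$ unless $|v|=d+i$. We write $\beta_v=\beta_{|v|-d,v}(I)$, which is zero for $|v|<d$.

\begin{Proposition}\label{formula}
For every $v\in\NN^n$ with $|v|\leq r-1$ we have
\[
\beta_v=\deg_E\bigl(\Delta_M\,\alpha_{E_1}^{v_1}\cdots\alpha_{E_n}^{v_n}\,\gamma_L^{\,r-1-|v|}\bigr).
\]
\end{Proposition}

\begin{proof}
Choose a set $V\subseteq E\setminus L$ of type $v$. We first express $\beta_v$ in terms of $M$. Multiply the multigraded Hilbert series of $I$ by $\prod_j(1-x_j)$ and compare the coefficients of $x^v$. This gives
\[
(-1)^{|v|-d}\beta_v=\sum_C(-1)^{|C|},
\]
where $C$ runs over the subsets of $[n]$ for which $x^{v-\one_C}$ is a monomial in $I$. This condition on $C$ says that $v+\one_{[n]\setminus C}\geq b$ for some $b\in\B$. Equivalently, $V\cup\{\ell_j\colon j\notin C\}$ spans $M$. As $r=d+n$, we obtain
\begin{equation}\label{alternating}
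\beta_v=(-1)^{r-|v|}\sum_{\tau\subseteq L,\ V\cup\tau\text{ spans }M}(-1)^{|\tau|}.
\end{equation}

Call a vector $w\in\NN^n$ \emph{good} if for every $j$ there is $b\in\B$ with $w+e_j\leq b$. The zero vector is good, and so is every vector below a good one. If $w\leq b$ for some $b\in\B$, let $M_w$ be the matroid on $E$ whose bases are the subsets of type $b-w$, where $b\in\B$ and $b\geq w$. It is a matroid for the same reason as $M=M_0$. It has rank $r-|w|$, and it is loopless if and only if $w$ is good.

Let $w$ be good with $|w|\leq r-2$. Removing an element of $E_j$ from a basis of $M_w$ gives a basis of $M_{w+e_j}$. Every basis of $M_{w+e_j}$ arises in this way, because it has fewer elements than $E_j$. Hence $T_{E_j}(M_w)=M_{w+e_j}$, and Theorem~\ref{quoted}(c) gives
\[
\alpha_{E_j}\Delta_{M_w}=\Delta_{M_{w+e_j}}.
\]
The right side is zero if $w+e_j$ is not good. By induction on $|v|$ it follows that
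\begin{equation}\label{product}
\Delta_M\,\alpha_{E_1}^{v_1}\cdots\alpha_{E_n}^{v_n}=
\begin{cases}\Delta_{M_v}&\text{if $v$ is good,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $v$ is good. Then $V$ is independent. So for $\tau\subseteq L$, the set $V\cup\tau$ spans $M$ if and only if $V\cup\tau'$ is a basis of $M$ for some $\tau'\subseteq\tau$. This says that $\tau$ spans $M_v$. The assertion now follows from \eqref{alternating}, \eqref{product} and Lemma~\ref{moebius}, applied to $M_v$.

Suppose that $v$ is not good. By \eqref{product} we have to show that $\beta_v=0$. We claim that some $\ell_j$ lies in the closure of $V$. If $V$ is independent, this holds because $V\cup\{\ell_j\}$ is dependent for some $j$. If $V$ is dependent, then some element $e\in V$, say $e\in E_j$, lies in the closure of $V\setminus\{e\}$. Applying the automorphism which transposes $e$ and $\ell_j$, we see that $\ell_j$ lies in this closure too. This proves the claim. Adding or removing $\ell_j$ is therefore a sign-reversing involution on the terms of \eqref{alternating}, and $\beta_v=0$.
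\end{proof}

For a monomial prime ideal $P$ we denote by $I(P)\subset S$ the monomial localization of $I$. It is obtained from $I$ by setting all variables outside $P$ equal to $1$. Recall that $B_I=\sum_{i,u}\beta_{i,u}(I)x^uz^{n-1-i}$. This is a polynomial, since $\projdim I\leq n-1$.

\begin{Theorem}\label{main}
For a monomial ideal $I\subset S$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ is polymatroidal.
\item[(b)] $B_I$ is denormalized Lorentzian.
\item[(c)] $B_{I(P)}$ is denormalized Lorentzian for every monomial prime ideal $P$.
\item[(d)] $\sum_u\beta_{i,u}(I)x^u$ is denormalized Lorentzian for every $i$.
\item[(e)] $\HS_i(I)$ is polymatroidal for $0\leq i\leq\projdim I$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): If $|v|=d+i$, then $r-1-|v|=n-1-i$. Hence Proposition~\ref{formula} gives
\[
B_I=\sum_{|v|+k=r-1}\deg_E\bigl(\Delta_M\,\alpha_{E_1}^{v_1}\cdots\alpha_{E_n}^{v_n}\,\gamma_L^k\bigr)\,x^vz^k .
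\]
This is the coefficient of $y^{|E|-r}$ in the polynomial of Theorem~\ref{quoted}(a) for the convex functions $\alpha_{E_1},\ldots,\alpha_{E_n},\gamma_L$. By Lemma~\ref{operations}(a) it is denormalized Lorentzian.

(a)$\Rightarrow$(c): Each $I(P)$ is polymatroidal by \cite[Corollary 3.2]{HRV}, so the implication just proved applies to it.

(c)$\Rightarrow$(b): Take $P=(x_1,\ldots,x_n)$.

(b)$\Rightarrow$(d): The polynomial in (d) is the coefficient of $z^{n-1-i}$ in $B_I$.

(d)$\Rightarrow$(e): The polynomial in (d) is homogeneous, and its support has the exchange property.

(e)$\Rightarrow$(a): We have $\HS_0(I)=I$.
\end{proof}

The implication (a)$\Rightarrow$(e) is the theorem of \cite{CMS} mentioned in the introduction. It uses only condition (i) of Definition~\ref{DL}. Condition (ii) yields the following.

\begin{Corollary}\label{inequalities}
Let $I$ be polymatroidal, and write $\beta_{i,u}=\beta_{i,u}(I)$. Then:
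\begin{enumerate}
\item[(a)] $\beta_{i,u}^2\geq\beta_{i,u+e_j-e_k}\,\beta_{i,u-e_j+e_k}$ for all $i,u,j,k$.
\item[(b)] $\beta_{i,u}^2\geq\beta_{i-1,u-e_j}\,\beta_{i+1,u+e_j}$ for all $i,u,j$.
\item[(c)] Fix $i$ and a subset $C\subseteq[n]$. Let $c_m$ be the sum of the $\beta_{i,u}$ with $\sum_{j\in C}u_j=m$. Then $c_0,c_1,\ldots$ is log-concave.
\item[(d)] The total Betti numbers $\beta_0(I),\beta_1(I),\ldots$ form a log-concave sequence.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (a) and (b) are Lemma~\ref{operations}(b) for $B_I$ and the pairs of variables $x_j,x_k$ and $x_j,z$. For (c), take the polynomial in Theorem~\ref{main}(d). Identify the variables indexed by $C$ with each other, and likewise the remaining ones, using Lemma~\ref{operations}(c). For (d), identify $x_1,\ldots,x_n$ in $B_I$.
\end{proof}

\begin{Example}
Let $I=(x_1,x_2)(x_2,x_3)$. Then
\[
B_I=(x_1x_2+x_1x_3+x_2^2+x_2x_3)z^2+(x_1x_2^2+2x_1x_2x_3+x_2^2x_3)z+x_1x_2^2x_3 .
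\]
For $v=(1,1,1)$ the matroid $M_v$ has rank $2$, and any two elements of $L$ form a basis. So Proposition~\ref{formula} and Lemma~\ref{moebius} give $\beta_v=3-1=2$, as they should.
\end{Example}

We now pass to geometry. Let $\PP=\PP^{m_1}\times\cdots\times\PP^{m_n}$ over an algebraically closed field, and let $H_j$ be the pullback of a hyperplane of the $j$th factor. An irreducible subvariety $X\subset\PP$ of codimension $d$ is \emph{multiplicity-free} if its class is $\sum_{b\in\B(X)}H^b$ for some set $\B(X)$ of vectors $b\leq m$ with $|b|=d$. In the Grothendieck ring of $\PP$ we can write uniquely
\[
[\mathcal O_X]=\sum_{u\leq m}c_u\,\xi^u,\qquad\text{where }\xi_j=[\mathcal O_{H_j}].
\]
The passage from $X$ to a polymatroidal ideal in the next proof follows \cite{CCMM,CMS}.

\begin{Corollary}\label{multfree}
If $X\subset\PP$ is multiplicity-free, then
\[
\sum_u(-1)^{|u|-d}c_u\,x^uz^{d+n-1-|u|}
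\]
is a denormalized Lorentzian polynomial.
\end{Corollary}

\begin{proof}
By \cite{CCLMZ} the set $\B(X)$ has the exchange property, so $I=(x^b\colon b\in\B(X))$ is polymatroidal. By Brion's theorem \cite[Theorem 1]{Bri3}, $X$ degenerates flatly to the reduced union of the Schubert varieties which occur in its class. If $y_{j,1},y_{j,2},\ldots$ are the coordinates of the $j$th factor, then this union is defined by
\[
\bigcap_{b\in\B(X)}(y_{j,k}\colon j\in[n],\ k\leq b_j).
\]
This ideal is the Alexander dual of the polarization of $I$. The Alexander inversion formula \cite[Theorem 5.14]{MS} therefore gives $[\mathcal O_X]=\sum_{i,u}(-1)^i\beta_{i,u}(I)\xi^u$. Every multidegree in this sum satisfies $u\leq m$. Hence the polynomial in question is $B_I$, and Theorem~\ref{main} applies.
\end{proof}

Matrix Schubert varieties whose Schubert polynomial has only the coefficients $0$ and $1$ give examples of multiplicity-free varieties. For them, Corollary~\ref{multfree} is the Lorentzian property of Grothendieck polynomials predicted in \cite{HMMS}.

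\section{Linear quotients of polymatroidal ideals}\label{quotients}

Let $I$ be generated in degree $d$, and let $u_1,\ldots,u_m$ be an order of $G(I)$ with linear quotients. Let $h_s(I)$ be the number of indices $j$ for which $(u_1,\ldots,u_{j-1}):u_j$ is generated by exactly $s$ variables. Then
\begin{equation}\label{hdef}
\beta_i(I)=\sum_sh_s(I)\binom si\qquad\text{and}\qquad
\dim_KI_{d+k}=\sum_sh_s(I)\binom{k+n-1-s}{n-1-s}
\end{equation}
for all $k\geq 0$. The first formula comes from the mapping cone resolution \cite{HT}. It shows that the numbers $h_s(I)$ do not depend on the order and vanish for $s\geq n$. The second comes from the filtration of $I$ by the ideals $(u_1,\ldots,u_j)$.

Log-concavity of the numbers $h_s(I)$ does not follow formally from that of the Betti numbers. We derive it from a statement about a Hilbert function in two variables. Let $\mu(I)=|G(I)|$, and set
\[
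\mm=(x_1,\ldots,x_n)\qquad\text{and}\qquad J=(x_1\cdots x_n/x_j\colon j\in[n]).
\]
The function $\mu(I\mm^kJ^l)$ is the lattice point count by which Cameron and Fink \cite{CF} extend the Tutte polynomial to polymatroids. The change of variables in the following proof is the one behind the Riemann--Roch type formula \cite[Theorem D]{BEST}.

\begin{Theorem}\label{hilbert}
Let $I\subset S$ be polymatroidal. There are unique numbers $a_{pq}$, where $p,q\geq0$ and $p+q\leq n-1$, such that
\[
\mu(I\mm^kJ^l)=\sum_{p,q}a_{pq}\binom{k+p}{p}\binom lq\qquad\text{for all }k,l\geq0 .
\]
The polynomial $\sum_{p,q}a_{pq}\,y_1^py_2^qz^{n-1-p-q}$ is denormalized Lorentzian.
\end{Theorem}

\begin{proof}
Uniqueness is clear. We keep the notation $r$, $\B$, $E$, $M$ and $L$ of Section~\ref{betti}, and we identify $L$ with $[n]$.

Let $w$ be an ordering of $[n]$. Let $\sigma$ be an ordering of $E$ which lists the blocks $E_{w_1},\ldots,E_{w_n}$ one after the other, and let $b(w)\in\B$ be the type of the greedy basis $B_\sigma$. Then $b(w)$ maximizes over $\B$ every linear form whose coefficient vector lies in $C_w$. Let $\bar c$ be the piecewise polynomial on $\RR^n$ obtained from $c(M)$ by setting $t_e=t_j$ for all $e\in E_j$. It is given by
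\[
\bar c_w=\prod_{j=1}^n(1-t_j)^{r+1-b(w)_j}.
\]

Fix $k,l\geq0$, and let $\mathcal Q$ be the set of exponent vectors of the generators of $x_1\cdots x_nI\mm^kJ^l$. This ideal is polymatroidal by \cite[Theorem 5.3]{CH}. Hence $\mathcal Q$ is the set of all lattice points of a polytope whose normal fan is refined by the cones $C_w$, see \cite[Chapter 12]{HH}. The vertex which belongs to $C_w$ is
\[
q(w)=b(w)+ke_{w_1}+l(\one_{[n]}-e_{w_n}).
\]
Brion's formula \cite{Bri1}, applied to this unimodular refinement, reads
\[
\sum_{u\in\mathcal Q}x^u=\sum_w\frac{x^{q(w)}}{(1-x_{w_2}/x_{w_1})\cdots(1-x_{w_n}/x_{w_{n-1}})}.
\]
We substitute $x_j=(1-t_j)^{-1}$. Then $1-x_{j'}/x_j=(t_j-t_{j'})/(1-t_{j'})$. Moreover, on $C_w$ we have $\gamma_L=t_{w_1}$ and $\alpha_L=-t_{w_n}$. So the formula becomes
\[
\sum_{u\in\mathcal Q}\prod_{j=1}^n(1-t_j)^{-u_j}
=\prod_{j=1}^n(1-t_j)^{-r-l}\int_L\bar c\,(1-\gamma_L)^{-k-1}(1+\alpha_L)^l .
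\]
Here the integrand is expanded as a power series, and \eqref{integral} is applied to each homogeneous component. Setting $t=0$, we get $|\mathcal Q|=\mu(I\mm^kJ^l)$ on the left. On the right, only the component of degree $n-1$ contributes. This proves the asserted formula with
\[
a_{pq}=\deg_L\bigl(\bar c_{n-1-p-q}\,\gamma_L^p\,\alpha_L^q\bigr),
\]
where $\bar c_s$ is the homogeneous component of $\bar c$ of degree $s$.

For $e\in E_j\setminus\{\ell_j\}$ set $\delta_e=\gamma_{\{\ell_j,e\}}$. Applying Lemma~\ref{merge} once for each $e\in E\setminus L$, we obtain
\[
a_{pq}=\deg_E\Bigl(c_{n-1-p-q}(M)\,\gamma_L^p\,\alpha_L^q\prod_{e\in E\setminus L}\delta_e\Bigr).
\]
Now form the polynomial of Theorem~\ref{quoted}(a) for the convex functions $\gamma_L$, $\alpha_L$ and all $\delta_e$. For each $e\in E\setminus L$ in turn, take the coefficient of the first power of the variable which belongs to $\delta_e$. Up to the names of the variables, the result is $\sum a_{pq}y_1^py_2^qz^{n-1-p-q}$. It is denormalized Lorentzian by Lemma~\ref{operations}(a).
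\end{proof}

\begin{Corollary}\label{hvector}
If $I$ is polymatroidal, then the sequence $h_0(I),\ldots,h_{n-1}(I)$ is log-concave.
\end{Corollary}

\begin{proof}
We have $\mu(I\mm^k)=\dim_KI_{d+k}$. Comparing \eqref{hdef} with Theorem~\ref{hilbert} for $l=0$, we find that $h_s(I)=a_{n-1-s,0}$. These are the coefficients of a denormalized Lorentzian polynomial in $y_1$ and $z$, by Lemma~\ref{operations}(a).
\end{proof}

Linear quotients alone are not enough for this conclusion.

\begin{Example}
The strongly stable ideal $I=(x_1^2,x_1x_2,x_2^2,x_1x_3,x_1x_4)$ has linear quotients in the given order. The sequence $h_s(I)$ is $1,2,1,1$, which is not log-concave.
\end{Example}

Let now $\B\subset\NN^n$ be the set of bases of any discrete polymatroid. For $b\in\B$ set
\begin{align*}
\iota(b)&=|\{j\colon b-e_j+e_k\in\B\text{ for some }k<j\}|,\\
\varepsilon(b)&=|\{j\colon b+e_j-e_k\in\B\text{ for some }k<j\}|.
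\end{align*}
K\'alm\'an \cite{K} calls $\sum_bt^{\iota(b)}$ the \emph{interior polynomial} and $\sum_bt^{\varepsilon(b)}$ the \emph{exterior polynomial} of $\B$.

\begin{Corollary}\label{kalman}
The interior polynomial and the exterior polynomial of every discrete polymatroid have log-concave coefficients.
\end{Corollary}

\begin{proof}
Let $I=(x^b\colon b\in\B)$. List its generators in decreasing reverse lexicographic order with respect to $x_n>\cdots>x_1$. This order has linear quotients \cite[Lemma 1.3]{HT}. The variable $x_j$ lies in the colon ideal of $x^b$ if and only if some monomial $x^{b+e_j-e_k}$ is an earlier generator. Such a monomial precedes $x^b$ exactly when $k<j$. Hence the exterior polynomial is $\sum_sh_s(I)t^s$, and Corollary~\ref{hvector} applies.

Choose $c\in\NN^n$ with $c\geq b$ for all $b\in\B$. By the symmetric exchange property \cite[Theorem 12.4.1]{HH}, the set $\{c-b\colon b\in\B\}$ is again the set of bases of a discrete polymatroid. Its exterior polynomial is the interior polynomial of $\B$.
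\end{proof}

The \emph{edge ring} $K[G]$ of a finite graph $G$ is the standard graded algebra generated by the monomials $x_jx_k$, where $\{j,k\}$ is an edge of $G$.

\begin{Corollary}\label{edge}
The $h$-vector of the edge ring of any bipartite graph is log-concave.
\end{Corollary}

\begin{proof}
Let $G$ be connected. Then $K[G]$ is normal and is the Ehrhart ring of the edge polytope of $G$, which is also called its root polytope. By the theorem of K\'alm\'an and Postnikov \cite{KP}, the $h^*$-polynomial of this polytope is the interior polynomial of the polymatroid of hypertrees of $G$. So the assertion follows from Corollary~\ref{kalman}.

In general, the $h$-polynomial of $K[G]$ is the product of the $h$-polynomials of the connected components. A product of polynomials with log-concave coefficients again has log-concave coefficients, see for instance \cite[Corollary 3.8]{BrH}.
\end{proof}

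\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh and E. Katz, Hodge theory for combinatorial geometries, Ann. of Math. (2) 188 (2018), 381--452.

\bibitem{ADH} F. Ardila, G. Denham and J. Huh, Lagrangian geometry of matroids, J. Amer. Math. Soc. 36 (2023), 727--794.

\bibitem{BES} S. Backman, C. Eur and C. Simpson, Simplicial generation of Chow rings of matroids, J. Eur. Math. Soc. 26 (2024), 4491--4535.

\bibitem{BaH} S. Bandari and J. Herzog, Monomial localizations and polymatroidal ideals, European J. Combin. 34 (2013), 752--763.

\bibitem{Bay} S. Bayati, Multigraded shifts of matroidal ideals, Arch. Math. 111 (2018), 239--246.

\bibitem{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, Tautological classes of matroids, Invent. Math. 233 (2023), 951--1039.

\bibitem{BrH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, Ann. of Math. (2) 192 (2020), 821--891.

\bibitem{BLP} P. Br\"and\'en, J. Leake and I. Pak, Lower bounds for contingency tables via Lorentzian polynomials, Israel J. Math. 253 (2023), 43--90.

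\bibitem{Bri1} M. Brion, Points entiers dans les poly\`edres convexes, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 653--663.

\bibitem{Bri2} M. Brion, Piecewise polynomial functions, convex polytopes and enumerative geometry, Banach Center Publ. 36 (1996), 25--44.

\bibitem{Bri3} M. Brion, Multiplicity-free subvarieties of flag varieties, Contemp. Math. 331 (2003), 13--23.

\bibitem{CF} A. Cameron and A. Fink, The Tutte polynomial via lattice point counting, J. Combin. Theory Ser. A 188 (2022), 105584.

\bibitem{CCLMZ} F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no and N. Zhang, When are multidegrees positive?, Adv. Math. 374 (2020), 107382.

\bibitem{CCMM} F. Castillo, Y. Cid-Ruiz, F. Mohammadi and J. Monta\~no, K-polynomials of multiplicity-free varieties, arXiv:2212.13091.

\bibitem{CMS} Y. Cid-Ruiz, J. P. Matherne and A. Shapiro, Syzygies of polymatroidal ideals, preprint, 2025.

\bibitem{CH} A. Conca and J. Herzog, Castelnuovo--Mumford regularity of products of ideals, Collect. Math. 54 (2003), 137--152.

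\bibitem{EL1} C. Eur and M. Larson, Intersection theory of polymatroids, Int. Math. Res. Not. IMRN (2024), 4207--4241.

\bibitem{EL2} C. Eur and M. Larson, K-theoretic positivity for matroids, arXiv:2311.11996.

\bibitem{F} A. Ficarra, Homological shifts of polymatroidal ideals, arXiv:2205.04163.

\bibitem{HH} J. Herzog and T. Hibi, Monomial Ideals, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{HMRZ} J. Herzog, S. Moradi, M. Rahimbeigi and G. Zhu, Homological shift ideals, Collect. Math. 72 (2021), 157--174.

\bibitem{HRV} J. Herzog, A. Rauf and M. Vladoiu, The stable set of associated prime ideals of a polymatroidal ideal, J. Algebraic Combin. 37 (2013), 289--312.

\bibitem{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, Homology Homotopy Appl. 4 (2002), 277--294.

\bibitem{Hu} J. Huh, $h$-vectors of matroids and logarithmic concavity, Adv. Math. 270 (2015), 49--59.

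\bibitem{HK} J. Huh and E. Katz, Log-concavity of characteristic polynomials and the Bergman fan of matroids, Math. Ann. 354 (2012), 1103--1116.

\bibitem{HMMS} J. Huh, J. P. Matherne, K. M\'esz\'aros and A. St.~Dizier, Logarithmic concavity of Schur and related polynomials, Trans. Amer. Math. Soc. 375 (2022), 4411--4427.

\bibitem{K} T. K\'alm\'an, A version of Tutte's polynomial for hypergraphs, Adv. Math. 244 (2013), 823--873.

\bibitem{KP} T. K\'alm\'an and A. Postnikov, Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs, Proc. Lond. Math. Soc. (3) 114 (2017), 561--588.

\bibitem{MS} E. Miller and B. Sturmfels, Combinatorial Commutative Algebra, Graduate Texts in Mathematics 227, Springer, 2005.

\end{thebibliography}

\end{document}
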